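\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\supp{\mathrm{supp}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bH{\mathbb{H}}
\def\bO{\mathbb{O}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\Cc{\mathcal{C}_{\rm c}^{\infty}}
\def\law{\stackrel{\rm (law)}{=}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{\bf Coupling of Gaussian free fields with multiple SLEs:\\
one calculation for the Dyson model\\ and the Bru--Wishart process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori and Koshida proved that a Gaussian free field (GFF) is locally coupled
with a multiple Schramm--Loewner evolution (SLE) on the upper half-plane when
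the driving process is the Dyson model, and on the first orthant when it is the
Bru--Wishart process. Their proof has separate calculations for the two domains.
In the present paper we remove the more involved of them, that for the orthant.
Squaring turns the orthant system into a half-plane system whose slits grow at
unequal random speeds, and these speeds factor out of every cancellation. The
whole theorem then follows from one short lemma based on the resolvent identity.
The proof holds for all $\kappa>0$ and $\nu\geq0$, and gives the coupling for
arbitrary continuous adapted speeds.

\medskip
\noindent{\bf Keywords}: Gaussian free field, Multiple SLE,
Stochastic log-gases, Dyson model, Bru--Wishart process
\end{abstract}

\section{Introduction}\label{sec:intro}

The coupling of a {\it Gaussian free field} (GFF) with a
{\it Schramm--Loewner evolution} (SLE) of parameter $\kappa>0$ was developed by
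Schramm and Sheffield \cite{SS13}, Dub\'edat \cite{Dub09}, Sheffield
\cite{She16}, and Miller and Sheffield \cite{MS16}. In that theory a field $h$
is pulled back by a conformal map $\varphi$ according to the rule
\[
h\mapsto h\circ\varphi-\chi\arg\varphi',
\qquad \chi:=\frac{2}{\sqrt\kappa}\Big(1-\frac{\kappa}{4}\Big).
\]
The {\it local coupling} says that, away from the slit, a suitable GFF keeps its
law when $\varphi$ is the random map given by the SLE. Katori and Koshida
\cite{KK} proved two versions of this statement for $N$ slits growing at the
same time. We begin by recalling them.

Let $B_1,\dots,B_N$ be independent standard Brownian motions with respect to a
filtration $(\cF_t)_{t\geq0}$ satisfying the usual conditions. Indices $i,j$ run
over $\{1,\dots,N\}$. Let $D$ be the upper half-plane $\bH$ or the first orthant
$\bO:=\{z:\Re z>0,\ \Im z>0\}$, and let $H_D$ be a zero-boundary GFF on $D$
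independent of $\cF_\infty$.

For $D=\bH$, the driving process is the {\it Dyson model} \cite{Dys62}. This
process, the multiple SLE, and the GFF-valued process are given by
\begin{align}
dY_i&=\sqrt\kappa\,dB_i+\sum_{j\neq i}\frac{4\,dt}{Y_i-Y_j},
\label{eqn:YH}\\
\partial_tg_t&=\sum_i\frac{2}{g_t-Y_i},\qquad g_0(z)=z,
\label{eqn:gH}\\
H_{\bH}(\cdot,t)&:=H_{\bH}\circ g_t
-\frac{2}{\sqrt\kappa}\sum_i\arg(g_t-Y_i)-\chi\arg g_t'.
\label{eqn:HH}
\end{align}
For $D=\bO$, the driving process is the {\it Bru--Wishart process} \cite{Bru91}
on $[0,\infty)$ with a parameter $\nu\geq0$, and the Loewner equation is a
multi-slit version of that in \cite{Tak14}:
\begin{align}
dY_i&=\sqrt\kappa\,dB_i+\frac{8(\nu+1)-\kappa}{2Y_i}\,dt
+\sum_{j\neq i}\Big(\frac{4}{Y_i-Y_j}+\frac{4}{Y_i+Y_j}\Big)dt,
\label{eqn:YO}\\
\partial_tg_t&=\sum_i\Big(\frac{2}{g_t-Y_i}+\frac{2}{g_t+Y_i}\Big)
+\frac{4\nu}{g_t},\qquad g_0(z)=z,
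\label{eqn:gO}\\
H_{\bO}(\cdot,t)&:=H_{\bO}\circ g_t
-\frac{2}{\sqrt\kappa}\sum_i\big\{\arg(g_t-Y_i)+\arg(g_t+Y_i)\big\}
\label{eqn:HO}\\
&\qquad-\chi\arg g_t-\chi\arg g_t'.\nonumber
\end{align}
Arguments of points of $\bH$ are taken in $(0,\pi)$, and $\arg g_t'$ is
continuous in $t$ with $\arg g_0'=0$. The field $H_D(\cdot,t)$ lives on the set
$D_t$ of those $z$ for which $g_s(z)$ exists in $D$ for $0\leq s\leq t$. By a
solution of a stochastic differential equation (SDE) we mean any continuous
adapted solution whose drift is defined for almost every $t$ and is locally
integrable. In particular, collisions of particles are allowed.

\begin{thm}[{Katori and Koshida \cite[Theorem 5.4]{KK}}]\label{thm:KK}
Let $\kappa>0$, $\nu\geq0$, $D=\bH$ or $\bO$, and $Y_1(0)<\dots<Y_N(0)$.
Suppose that $A\subset D$ is open and that $\tau$ is a stopping time with
$\tau\leq\tau_A:=\inf\{t\geq0:A\not\subset D_t\}$. Then
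\[
(H_D(\cdot,\tau),f)\law(H_D(\cdot,0),f)
\]
for every real $f\in\Cc(D)$ with $\supp(f)\subset A$.
\end{thm}

It may happen that $\tau=\infty$, or that points of $\supp(f)$ are swallowed
exactly at time $\tau$. On this event (\ref{eqn:HH}) and (\ref{eqn:HO}) do not
define the left-hand side, and we take its conditional law given $\cF_\infty$
to be the limit as $t\uparrow\tau$ of that of $(H_D(\cdot,t),f)$. We will prove
that this limit exists.

The proof in \cite{KK} computes the increments of a Green's function and of a
logarithmic potential, once on $\bH$ and again on $\bO$ (Lemmas 5.1 and 5.2
there). On $\bO$ the potential and the vector field both have $2N+1$ singular
points, $\pm Y_i$ and $0$. The cross terms between different particles, between
a particle and its mirror image, and between the particles and the origin must
all be rearranged, after which two parameters are tuned to remove the drift. We
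know of no other proof for $\bO$. The half-plane case also appears in
\cite{KK20}, and for $\kappa\leq8$ it is related in \cite{KK21} to the theory of
flow lines \cite{MS16}.

Here we prove both cases at once. In the half-plane calculation we let the
$i$-th slit grow at an arbitrary speed $\lambda_i(t)$. This does not lengthen
the calculation: there is one kind of cross term, and the total contribution of
a pair $\{i,j\}$ is $\lambda_i+\lambda_j$ times an expression that vanishes
identically. The choice $\lambda_i=1$ gives (\ref{eqn:YH})--(\ref{eqn:HH}). The
choice $\lambda_i=4Y_i^2$ gives (\ref{eqn:YO})--(\ref{eqn:HO}), written in the
variables $Y_i^2$ and $g_t^2$. Thus neither the Green's function nor the
potential of the orthant is ever differentiated, and no parameter has to be
tuned.

The ingredients are known. The passage from a martingale and the variation of
the Green's function to a coupling is the argument of
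\cite{SS13,Dub09,She16,MS16}, formulated as a general criterion by Izyurov and
Kyt\"ol\"a \cite{IK13}. We carry it out with characteristic functions as in
\cite{KK}, and for $\lambda_i=1$ our Lemma \ref{lem:increments} is the
half-plane calculation of \cite{KK20,KK}. The SDE with variable speeds is that
of Bauer, Bernard, and Kyt\"ol\"a \cite{BBK05} and Graham \cite{Gra07} for the
partition function $\prod_{i<j}(x_j-x_i)^{2/\kappa}$; unequal weights are also
discussed in connection with the GFF in \cite{KK20}. The map $z\mapsto z^2$ is
used in \cite[Section 3.1]{KK} to derive the Loewner equation on $\bO$, and the
equivalence of the two initial fields is noted in that paper. A squared Loewner
flow also occurs in the study of boundary hitting in \cite{AHMM26}. What we add
is the observation that, for the Bru--Wishart process, squaring carries the
particles, the flow, and the field together into the variable-speed system, so
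that one calculation proves all of Theorem \ref{thm:KK}.

Section \ref{sec:weights} introduces the system with variable speeds and
identifies the two log-gases as examples. Section \ref{sec:GFF} does the same
for the fields. The coupling is proved in Section \ref{sec:coupling}. Apart from
the definition of the GFF, we use only standard facts on ordinary differential
equations (ODEs) and stochastic integrals.

\section{Stochastic Log-Gases and Multiple SLEs with Variable Speeds}
\label{sec:weights}

\subsection{Driving process and Loewner equation}

Let $D\subsetneq\C$ be a simply connected domain and $\varphi:D\to\bH$ a
conformal map. Let $b\in\R$, and let $\lambda_1,\dots,\lambda_N$ be non-negative
continuous adapted processes. We assume that $(X_1,\dots,X_N)$ is an
$\R^N$-valued solution of
\begin{equation}
dX_i=\sqrt{\kappa\lambda_i}\,dB_i
+\Big(b+\sum_{j\neq i}\frac{2(\lambda_i+\lambda_j)}{X_i-X_j}\Big)dt,
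\label{eqn:X}
\end{equation}
and we define $\psi_t(z)\in\bH$, up to its lifetime $T_z$, by
\begin{equation}
\partial_t\psi_t(z)=b+\sum_i\frac{2\lambda_i}{\psi_t(z)-X_i},
\qquad\psi_0(z)=\varphi(z),\quad z\in D.
\label{eqn:psi}
\end{equation}
The vector field is continuous in time and holomorphic on $\bH$. Hence
$\psi_t(z)$ is jointly continuous on the relatively open set $\{(t,z):t<T_z\}$,
and $\psi_t$ is holomorphic and injective on $D_t:=\{z\in D:T_z>t\}$. The
function $\Im\psi_t(z)$ is non-increasing in $t$. If $T_z<\infty$, it tends to
$0$ as $t\uparrow T_z$, since otherwise the right-hand side of (\ref{eqn:psi})
would stay bounded and the solution could be continued.

\subsection{The Dyson model and the Bru--Wishart process}

\begin{ex}\label{ex:H}
For $D=\bH$, equations (\ref{eqn:YH}) and (\ref{eqn:gH}) are (\ref{eqn:X}) and
(\ref{eqn:psi}) with
\[
X_i=Y_i,\qquad\psi_t=g_t,\qquad\lambda_i=1,\qquad b=0.
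\]
\end{ex}

\begin{ex}\label{ex:O}
For $D=\bO$, equations (\ref{eqn:YO}) and (\ref{eqn:gO}) give (\ref{eqn:X}) and
(\ref{eqn:psi}) with
\[
X_i=Y_i^2,\qquad\psi_t=g_t^2,\qquad\lambda_i=4X_i,\qquad b=8(N+\nu).
\]
Indeed, $dX_i=2Y_i\,dY_i+\kappa\,dt$ and $\partial_t\psi_t=2g_t\,\partial_tg_t$,
so that
\begin{align}
dX_i&=2\sqrt{\kappa X_i}\,dB_i
+\Big(8(\nu+1)+\sum_{j\neq i}\frac{16X_i}{X_i-X_j}\Big)dt
\label{eqn:Wishart}\\
&=2\sqrt{\kappa X_i}\,dB_i
+\Big(b+\sum_{j\neq i}\frac{8(X_i+X_j)}{X_i-X_j}\Big)dt,\nonumber\\
\partial_t\psi_t&=8\nu+\sum_i\frac{8\psi_t}{\psi_t-X_i}
=b+\sum_i\frac{8X_i}{\psi_t-X_i}.\nonumber
\end{align}
Since $\varphi(z)=z^2$ maps $\bO$ conformally onto $\bH$, the solutions $g_t(z)$
and $\psi_t(z)$ have the same lifetime, and the two definitions of $D_t$ agree.
\end{ex}

\section{Gaussian Free Fields Transformed by Multiple SLEs}\label{sec:GFF}

Write $\mu$ for the Lebesgue measure on $\C$, and $(u,f)$ for $\int uf\,d\mu$ or
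its extension to distributions $u$. Test functions are real. The zero-boundary
GFF $H=H_{\bH}$ is the centered Gaussian random distribution on $\bH$ with
covariance kernel
\[
G(z,w):=\log|z-\overline w|-\log|z-w|
\]
(see \cite{She07}). For an injective holomorphic map $\psi$ into $\bH$, the
pull-back $H\circ\psi$ is defined by
$(H\circ\psi,f):=(H,|(\psi^{-1})'|^2f\circ\psi^{-1})$. By a change of variables,
its covariance kernel is $G(\psi(z),\psi(w))$. The zero-boundary GFF on $D$ is
$H_D=H\circ\varphi$.

Take $H$ independent of $\cF_\infty$, and define on $D_t$
\begin{equation}
h_t:=H\circ\psi_t+u_t,\qquad
u_t:=-\frac{2}{\sqrt\kappa}\sum_i\arg(\psi_t-X_i)-\chi\arg\psi_t',
\label{eqn:h}
\end{equation}
where $\arg\psi_t'$ is continued in $t$ from a fixed branch of $\arg\varphi'$.
In both of our examples,
\begin{equation}
h_t=H_D(\cdot,t).
\label{eqn:same}
\end{equation}
For Example \ref{ex:H} this is (\ref{eqn:HH}). For Example \ref{ex:O} it follows
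from (\ref{eqn:HO}) and
\[
H\circ\psi_t=H_{\bO}\circ g_t,\qquad
\psi_t-X_i=(g_t-Y_i)(g_t+Y_i),\qquad\psi_t'=2g_tg_t',
\]
with the branch $\arg\varphi'(z)=\arg z$. No multiple of $2\pi$ appears, because
$\arg(g_t-Y_i)+\arg(g_t+Y_i)$ lies in $(0,2\pi)$.

Put $G_t(z,w):=G(\psi_t(z),\psi_t(w))$. If $f\in\Cc(D)$ and
$\supp(f)\subset D_t$, then, given $\cF_\infty$, the variable $(h_t,f)$ is
Gaussian with mean and variance
\begin{equation}
m_t:=(u_t,f),\qquad
E_t:=\iint f(z)G_t(z,w)f(w)\,d\mu(z)d\mu(w)\geq0.
\label{eqn:mE}
\end{equation}
The same holds at any $\cF_\infty$-measurable time. Note that $E_0$ is finite
and deterministic.

\section{Local Coupling of Gaussian Free Fields with Multiple SLEs}
\label{sec:coupling}

\subsection{Increments of the covariance and the mean}

Suppressing the time variable, we write
\[
r_i(z):=\frac{1}{\psi_t(z)-X_i},\qquad p_i(z):=2\sqrt{\lambda_i}\;\Im r_i(z).
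\]
All cancellations below come from the resolvent identity in its two forms
\begin{equation}
\frac{r_i(z)-r_i(w)}{\psi_t(z)-\psi_t(w)}=-r_i(z)r_i(w),\qquad
\frac{r_i(z)-r_j(z)}{X_i-X_j}=r_i(z)r_j(z).
\label{eqn:resolvent}
\end{equation}

\begin{lem}\label{lem:increments}
For distinct $z,w\in D$, as long as the points involved belong to $D_t$,
\[
dG_t(z,w)=-\sum_ip_i(z)p_i(w)\,dt,\qquad du_t(z)=\sum_ip_i(z)\,dB_i.
\]
\end{lem}

\begin{proof}
By (\ref{eqn:psi}) and the first identity in (\ref{eqn:resolvent}),
\[
\partial_t\log|\psi_t(z)-\psi_t(w)|=-2\sum_i\lambda_i\,\Re[r_i(z)r_i(w)].
\]
The ODE in (\ref{eqn:psi}) has real coefficients, so the same formula holds with
$\psi_t(w)$ and $r_i(w)$ replaced by their complex conjugates. Subtracting, we
get the first assertion:
\[
\partial_tG_t(z,w)
=2\sum_i\lambda_i\,\Re\big[r_i(z)\big(r_i(w)-\overline{r_i(w)}\big)\big]
=-4\sum_i\lambda_i\,\Im r_i(z)\,\Im r_i(w).
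\]

Now fix $z$ and omit it. The constant $b$ drops out of $d(\psi_t-X_i)$, and
It\^o's formula for the principal logarithm on $\bH$ gives
\begin{align*}
d\log(\psi_t-X_i)
&=-\sqrt{\kappa\lambda_i}\,r_i\,dB_i
+\Big(2-\frac\kappa2\Big)\lambda_ir_i^2\,dt\\
&\quad+2\sum_{j\neq i}
\Big(\lambda_jr_ir_j-\frac{(\lambda_i+\lambda_j)r_i}{X_i-X_j}\Big)dt.
\end{align*}
Sum over $i$. In the last line the terms $(i,j)$ and $(j,i)$ add up to
\[
2(\lambda_i+\lambda_j)\Big(r_ir_j-\frac{r_i-r_j}{X_i-X_j}\Big)dt=0
\]
by the second identity in (\ref{eqn:resolvent}). Differentiating (\ref{eqn:psi})
in $z$ gives $\partial_t\log\psi_t'=-2\sum_i\lambda_ir_i^2$. Therefore
\[
d\Big[\sum_i\log(\psi_t-X_i)+\Big(1-\frac\kappa4\Big)\log\psi_t'\Big]
=-\sum_i\sqrt{\kappa\lambda_i}\,r_i\,dB_i.
\]
Multiplying by $-2/\sqrt\kappa$ and taking imaginary parts, we get the second
assertion.
\end{proof}

\subsection{Invariance of the law}

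\begin{thm}\label{thm:main}
Let $\kappa>0$, and let $h_t$ be given by (\ref{eqn:X}), (\ref{eqn:psi}), and
(\ref{eqn:h}). Let $f\in\Cc(D)$ and
$T:=\inf\{t\geq0:\supp(f)\not\subset D_t\}$. Then $m_t$ and $E_t$ have finite
limits $m_T$ and $E_T$ as $t\uparrow T$ a.s., and
\[
(h_\tau,f)\law(h_0,f)\qquad\mbox{for every stopping time $\tau\leq T$.}
\]
Here, on $\{\tau=T\}$, the conditional law of $(h_\tau,f)$ given $\cF_\infty$ is
taken to be Gaussian with mean $m_T$ and variance $E_T$.
\end{thm}

\begin{proof}
We may assume $f\neq0$. Let $\sigma_n$ be the first time at which
$\min_{\supp(f)}\Im\psi_t\leq1/n$ or $t+\sum_i\lambda_i(t)\geq n$. By the
properties listed after (\ref{eqn:psi}), $\sigma_n<T$ and $\sigma_n\uparrow T$.
For $0<t\leq\sigma_n$ we have $|p_i|\leq2n^{3/2}$ on $\supp(f)$. The stochastic
Fubini theorem \cite[Chapter IV, Theorems 63 and 64]{Pro05} says that, for a
bounded integrand which is jointly measurable for the predictable
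$\sigma$-algebra and a parameter, the It\^o integral commutes with integration
of the parameter against a finite measure. Using this and the ordinary Fubini
theorem up to each $\sigma_n$, we integrate Lemma \ref{lem:increments} against
$f$ and obtain
\[
dm_t=\sum_i(p_i,f)\,dB_i,\qquad
dE_t=-\sum_i(p_i,f)^2\,dt=-d\langle m\rangle_t,\qquad t<T.
\]
In particular $\langle m\rangle_t=E_0-E_t\leq E_0$. Setting the integrands equal
to zero for $t\geq T$, we extend $m$ to a continuous $L^2$-bounded martingale
and $E$ to the process $E_0-\langle m\rangle\geq0$. Both are continuous on
$[0,\infty]$, which proves the existence of the limits.

For $\theta\in\R$, put $Z_t:=\exp(\sqrt{-1}\,\theta m_t-\theta^2E_t/2)$. Since
$E+\langle m\rangle$ is constant, It\^o's formula gives
$dZ_t=\sqrt{-1}\,\theta Z_t\,dm_t$. As $|Z_t|\leq1$, the process $Z$ is a bounded
martingale. By (\ref{eqn:mE}), $Z_\tau$ is the conditional characteristic
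function of $(h_\tau,f)$ given $\cF_\infty$. Optional stopping now yields
\[
\E\big[e^{\sqrt{-1}\,\theta(h_\tau,f)}\big]=\E[Z_\tau]=\E[Z_0]
=\E\big[e^{\sqrt{-1}\,\theta(h_0,f)}\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KK}]
Since $\supp(f)\subset A$, we have $\tau\leq\tau_A\leq T$. Apply Theorem
\ref{thm:main} to Examples \ref{ex:H} and \ref{ex:O}, and use (\ref{eqn:same}).
\end{proof}

\begin{rem}
In \cite{KK} the last term of (\ref{eqn:gO}) is $4\delta/g_t$, and the
coefficient of $\arg g_t$ in (\ref{eqn:HO}) is $-2q/\sqrt\kappa$. The values
$\delta=\nu$ and $q=1-\kappa/4$, which their theorem assumes and which we
substituted from the start, come out of the drift calculation on $\bO$. Here
they can be read off directly. The first says that the squared particles and
the squared flow are translated at the same rate $b$. The second comes from the
chain rule $\psi_t'=2g_tg_t'$.
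\end{rem}

\begin{rem}
The proof applies to any solution of the SDE; for existence see
\cite{CL97,JK22}. It needs no lower bound on the gaps between particles, since
the singular terms cancel whenever they are defined. Hence the colliding regime
$\kappa>8$ needs no separate treatment. On $\bO$ we used only the squared
equation (\ref{eqn:Wishart}), so we may also take $Y_i:=\sqrt{X_i}$ for any
non-negative solution of it. This is the form to use after a particle reaches
the origin when $\kappa\geq8(\nu+1)$. Finally, if a solution is given only on
$[0,\zeta)$, where $\zeta$ is the increasing limit of stopping times
$\zeta_n<\zeta$, the proof is unchanged with $T\wedge\zeta$ and
$\sigma_n\wedge\zeta_n$ in place of $T$ and $\sigma_n$.
\end{rem}

\end{document}
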